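\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{A sharp bound for the distance from bipartiteness\\ of regular graphs of odd girth at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether every graph on $n$ vertices with no odd cycle shorter than $g$, where $g$ is odd, can be made bipartite by deleting at most $n^2/g^2$ edges. We prove this for regular graphs, for every $g\geq7$ and every $n$, and show that among them only the balanced blow-ups of $C_g$ attain equality. More generally, if the minimum degree is $\delta$, we construct a random bipartition that leaves each edge uncut with probability at most $2n/(g^2\delta)$. With no assumption on the degrees, we prove that $n^2/(g-2)^2$ deletions suffice for every $g\geq7$. This determines, up to an additive error of two, the largest odd girth of a graph at a given distance from bipartiteness. The proofs round explicit test vectors by a random hyperplane and need no computer.
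\end{abstract}

\section{Introduction}

For a finite simple graph $G$ of order $n\geq1$, let $D_2(G)$ be the least number of edges whose deletion makes $G$ bipartite. An edge is \emph{uncut} by a bipartition of $V(G)$ if its ends lie in the same part. Throughout, $g=2k+1$ is odd, and $G$ has \emph{odd girth at least $g$} if it has no odd cycle shorter than $g$.

Evaluating the signless Laplacian form on a vector with entries $\pm1$ shows that its least eigenvalue satisfies
\[
q_{\min}(G)\leq 4D_2(G)/n.
\]
Erd\H{o}s~\cite{Erdos76} conjectured that $D_2(G)\leq n^2/25$ for triangle-free graphs, and Brandt~\cite{Brandt} conjectured the consequence $q_{\min}(G)\leq4n/25$ for regular ones. Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} proved Brandt's conjecture, and Cai, Chen and Zhang~\cite{CCZ} obtained the optimal bound $7n/50$. These eigenvalue bounds do not supply the corresponding bipartitions, and the problem about $D_2(G)$ remains.

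Erd\H{o}s~\cite{Erdos92} posed that problem for every odd girth: is
\begin{equation}\label{eq:erdos}
D_2(G)\leq n^2/g^2
\end{equation}
whenever $G$ has odd girth at least $g\geq5$? Bollob\'as, Erd\H{o}s, Simonovits and Szemer\'edi~\cite{BESS} proved $D_2(G)=O(n^2/g)$, and Koml\'os~\cite{Komlos} found the correct order $O(n^2/g^2)$. For $g=5$, Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS} proved the bound $n^2/18$, which Balogh, Clemen and Lidick\'y~\cite{BCL} lowered to $n^2/23.5$ by flag algebras.

Our main theorem controls every edge separately.

\begin{theorem}\label{thm:main}
Let $g\geq7$ be odd, and let $G$ have order $n$, odd girth at least $g$ and minimum degree $\delta\geq1$. There is a random bipartition of $V(G)$ in which every edge is uncut with probability at most
\[
\frac{2n}{g^2\delta}.
\]
\end{theorem}

This answers Erd\H{o}s's question for regular graphs in every case other than $g=5$. A \emph{balanced blow-up} of $C_g$ is obtained by replacing the vertices of $C_g$ by independent sets of equal size and its edges by complete bipartite graphs.

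\begin{theorem}\label{thm:regular}
Let $g\geq7$ be odd. Every regular graph $G$ of order $n$ and odd girth at least $g$ satisfies $D_2(G)\leq n^2/g^2$. Equality holds if and only if $G$ is a balanced blow-up of $C_g$.
\end{theorem}

For arbitrary graphs we prove \eqref{eq:erdos} with $g$ replaced by the preceding odd number.

\begin{theorem}\label{thm:general}
Let $g\geq7$ be odd. Every graph $G$ of order $n$ and odd girth at least $g$ satisfies
\[
D_2(G)\leq\frac{n^2}{(g-2)^2}.
\]
For $g=7$, the stronger bound $D_2(G)\leq n^2/40$ holds.
\end{theorem}

Thus, if $0<\varepsilon\leq1/9$ and $g$ is the largest odd integer not exceeding $\varepsilon^{-1/2}$, then the largest odd girth of a graph with $D_2(G)\geq\varepsilon n^2$ is either $g$ or $g+2$.

We do not prove \eqref{eq:erdos} for all irregular graphs, and we obtain nothing new for $g=5$. The Clebsch graph obstructs our argument there. It is $5$-regular of order $16$ with least eigenvalue $-3$, so Lemma~\ref{lem:round} always leaves some edge uncut with probability at least $\arccos(3/5)/\pi>0.29$, whereas $2n/(g^2\delta)=0.256$.

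To prove Theorem~\ref{thm:main}, we attach to every vertex $z$ a test vector that depends on the distance from the neighborhood $N(z)$. As in~\cite{BCLNV,CCZ}, we average a quadratic form over local test vectors. Here the average is estimated on each edge separately, which allows us to pass to a cut by the rounding of Goemans and Williamson~\cite{GW}. The estimate works up to a minimum degree beyond which the structure theorems of~\cite{LS,LW,MS} apply. For Theorem~\ref{thm:general}, we choose a metric together with a well-spread distribution on its shortest odd cycles. The test vector of such a cycle is the first Fourier coefficient of the distance to its points.

Rounding explicit local vectors is an established approach to Max-Cut~\cite{CKLMST,GJS,TPM}. Chebyshev polynomials, which appear in \eqref{eq:cheb}, were used by Yip~\cite{Yip} for eigenvalues of graphs of large odd girth. Our metric is a truncated form of extremal length~\cite{Duffin}, in the probabilistic interpretation of~\cite{APC}.

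Section~\ref{sec:prelim} collects the rounding lemmas and the structure theorems. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:regular}, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Preliminary}\label{sec:prelim}

We write $V=V(G)$ and $t_+=\max(t,0)$.

\paragraph{The double cover.}
The graph $\widetilde G$ has vertex set $V\times\{1,-1\}$, and each edge $xy$ of $G$ has the two \emph{lifts} $(x,1)(y,-1)$ and $(x,-1)(y,1)$. A bar denotes the automorphism that changes the second coordinate. A map $U$ from $V(\widetilde G)$ to a Euclidean space is \emph{odd} if $U(\bar v)=-U(v)$. If $U$ is odd and nowhere zero, the \emph{angle} of an edge of $G$ is the angle between the values of $U$ at the ends of either lift. We use the same letters for the ends of an edge and of a chosen lift.

\begin{lemma}[{\cite{GW}}]\label{lem:round}
Every nowhere zero odd map gives a random bipartition in which an edge of angle $\theta$ is uncut with probability $\theta/\pi$.
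\end{lemma}
\noindent\emph{Proof.}
Take a standard Gaussian vector $\gamma$, and place $x$ according to the sign of $\langle\gamma,U(x,1)\rangle$. The edge $xy$ is uncut exactly when $\gamma^\perp$ separates $U(x,1)$ from $U(y,-1)$.\hfill$\square$

\paragraph{Angles.}
Put $f(t)=\arcsin t$ for $0\leq t<1$ and $f(t)=\pi$ for $t\geq1$.

\begin{lemma}\label{lem:angle}
Let $\theta$ be the angle between nonzero vectors $a,b$.
\begin{enumerate}
\item[(i)] If $\|a-b\|\leq R\|a+b\|$ with $0\leq R\leq1$, then $\theta\leq2\arctan R$.
\item[(ii)] If $\|a-b\|\leq s+t$ with $s,t\geq0$, then $\theta\leq f(s/\|a\|)+f(t/\|b\|)$.
\end{enumerate}
\end{lemma}
\noindent\emph{Proof.}
In (i), squaring gives $2(1+R^2)\langle a,b\rangle\geq(1-R^2)(\|a\|^2+\|b\|^2)$, so $\cos\theta\geq(1-R^2)/(1+R^2)$. In (ii), we may assume $s<\|a\|$ and $t<\|b\|$. Some point of the segment $ab$ is within distance $s$ of $a$ and $t$ of $b$. It is nonzero, and its angles with $a$ and $b$ are at most $\arcsin(s/\|a\|)$ and $\arcsin(t/\|b\|)$.\hfill$\square$

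\paragraph{Shortest odd cycles.}
When the edges of $G$ have nonnegative lengths, their lifts receive the same lengths. We regard edges as segments and write $\dist$ for the resulting distance, which may be zero or infinite.

\begin{lemma}\label{lem:iso}
Let $C$ be an odd cycle of minimum length $\sigma$. Its preimage $\widetilde C$ is a cycle of length $2\sigma$ on which distances in $\widetilde G$ equal distances along $\widetilde C$. Likewise, distances in $G$ between points of $C$ equal distances along $C$.
\end{lemma}
\noindent\emph{Proof.}
A path from a point $p$ to $\bar p$ projects to a closed walk containing an odd cycle, so it has length at least $\sigma$. If $p,q$ are at distance $a\leq\sigma$ along $\widetilde C$, then $\dist(q,\bar p)\leq\sigma-a$, and hence $\dist(p,q)\geq a$. The second assertion follows by lifting paths.\hfill$\square$

\paragraph{Graphs of large minimum degree.}
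Let $M_{16}$ be the $16$-cycle with opposite vertices joined. Let $F_i$ be the graph on $\{0,\ldots,5i-4\}$ in which $a,b$ are adjacent when $|a-b|\equiv1\pmod5$. It is $i$-regular, with $F_1=K_2$ and $F_2=C_7$. We write $G\to H$ if there is a homomorphism from $G$ to $H$. In that case every random bipartition of $H$ pulls back to $G$.

\begin{lemma}[{\cite{MS,LW,LS}}]\label{lem:structure}
Let $G$ have order $n$, odd girth at least $g=2k+1\geq5$ and minimum degree $\delta$.
\begin{enumerate}
\item[(i)] If $\delta>3n/(4k)$, then $G\to C_g$.
\item[(ii)] If $g=9$ and $\delta>4n/23$, then $G\to M_{16}$.
\item[(iii)] If $g=7$ and $\delta>n/5$, then $G\to F_i$ for some $i$.
\end{enumerate}
\end{lemma}
Part (i) is due to Messuti and Schacht, part (ii) is the case $k=4$ of Lu and Wang~\cite[Theorem~1.2]{LW}, and part (iii) is due to Letzter and Snyder.

\section{Proof of the main theorem}\label{sec:main}

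Let $G$ have odd girth at least $g\geq7$ and minimum degree $\alpha n>0$. We first introduce the test vectors and a sufficient condition.

Call an assignment of lengths $0$ and $1$ to the edges \emph{admissible} if every odd cycle has length at least $g$. Fix such an assignment and numbers $h_1\geq\cdots\geq h_k>0$, and put $h_r=0$ for $k<r\leq\infty$. For $z\in V$ and $v\in V(\widetilde G)$, define
\begin{equation}\label{eq:U}
d_z(v)=1+\dist\bigl(v,N(z)\times\{1\}\bigr),\qquad
U_z(v)=h_{d_z(v)}-h_{d_z(\bar v)}.
\end{equation}
A walk from $N(z)\times\{1\}$ to $N(z)\times\{-1\}$ projects to an odd walk, which two edges at $z$ close up. Hence $d_z(v)+d_z(\bar v)\geq g$, and at most one term of $U_z(v)$ is nonzero. The map $U=(U_z)_{z\in V}$ is odd. It is nowhere zero because every vertex has a neighbor.

For an edge $xy$ with a chosen lift, put
\[
P_z=(U_z(x)-U_z(y))^2,\qquad Q_z=(U_z(x)+U_z(y))^2.
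\]
The \emph{level} $r_z$ of $z$ is the least of $d_z(x),d_z(y),d_z(\bar x),d_z(\bar y)$. Equivalently, $r_z-1$ is the distance in $G$ from $N(z)$ to $\{x,y\}$. If $r_z=r<k$, then up to order and a common sign, $(U_z(x),U_z(y))$ is $(h_r,h_r)$ or $(h_r,h_{r+1})$. If $r_z\geq k$, both entries have absolute value at most $h_k$. Therefore
\begin{equation}\label{eq:PQ}
\begin{aligned}
&P_z\leq(h_r-h_{r+1})^2,\quad Q_z\geq(h_r+h_{r+1})^2&&\text{if }r_z=r<k,\\
&P_z\leq4h_k^2&&\text{if }r_z\geq k.
\end{aligned}
\end{equation}
Since $G$ is triangle-free, at least $2\alpha n$ vertices have level one.

\begin{lemma}\label{lem:sufficient}
Let $0<\theta<\pi/2$ and $\tau=\tan^2(\theta/2)$. If $\sum_z(P_z-\tau Q_z)<0$ for every edge of length one, then some random bipartition leaves every edge uncut with probability less than $\theta/\pi$.
\end{lemma}
\noindent\emph{Proof.}
Edges of length zero have angle zero. The others have angle less than $\theta$ by Lemma~\ref{lem:angle}(i). Apply Lemma~\ref{lem:round}.\hfill$\square$

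\medskip
Put $\alpha_7=1/5$, $\alpha_9=4/23$, and $\alpha_g=3/(4k)$ for $g\geq11$.

\begin{lemma}\label{lem:sparse}
If $\alpha\leq\alpha_g$, then some random bipartition leaves every edge uncut with probability less than $2/(g^2\alpha)$.
\end{lemma}
\noindent\emph{Proof.}
Let $\theta=2\pi/(g^2\alpha)$. A uniformly random part of size $\lfloor n/2\rfloor$ leaves each edge uncut with probability less than $1/2$. We may therefore assume $\theta<\pi/2$ and check the condition of Lemma~\ref{lem:sufficient}.

\paragraph{Case 1. $7\leq g\leq15$.}
Give every edge length one. Define $\eta>0$ by $\cosh\eta=1/\cos\theta$, so that $\tau=\tanh^2(\eta/2)$. Take
\[
h_r=\sinh\bigl((k-r+\tfrac12)\eta\bigr)\quad(2\leq r\leq k),\qquad h_1=h_2\cosh\eta,
\]
and put $K=4h_k^2=4\sinh^2(\eta/2)$. The addition formulas give
\[
(h_r-h_{r+1})^2-\tau(h_r+h_{r+1})^2=
\begin{cases}-Kh_2^2,&r=1,\\ K,&2\leq r<k.\end{cases}
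\]
By \eqref{eq:PQ},
\begin{equation}\label{eq:cheb}
\frac1n\sum_z(P_z-\tau Q_z)\leq K\bigl(1-2\alpha(1+h_2^2)\bigr)
=K\bigl(1-\alpha(1+\cosh\xi)\bigr),\qquad \xi=(g-4)\eta.
\end{equation}
Here $\cosh\xi$ is the Chebyshev polynomial of degree $g-4$ evaluated at $1/\cos\theta$. At $\alpha=\alpha_g$ the right side of \eqref{eq:cheb} is negative, as the following values show.
\[
\begin{array}{c|ccccc}
g&7&9&11&13&15\\\hline
1/\alpha_g-1&4&19/4&17/3&7&25/3\\
\text{lower bound for }\cosh\xi&4.02&5.07&5.96&7.59&9.10
\end{array}
\]
In each case $\xi>2$. As $\alpha$ decreases, both $\theta$ and $\eta/\theta$ increase, since $\eta=\int_0^\theta\sec t\,dt$. Also $(1+\cosh\xi)/\xi$ increases for $\xi\geq2$. Hence $\alpha(1+\cosh\xi)$ increases, and \eqref{eq:cheb} is negative for all $\alpha\leq\alpha_g$.

\paragraph{Case 2. $g\geq17$.}
Choose an admissible assignment with as few edges of length one as possible. Take $h_r=g-2r$ for $2\leq r\leq k$, and $h_1=h_2$. By \eqref{eq:PQ},
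\begin{equation}\label{eq:Gamma}
P_z-\tau Q_z\leq4-16\tau\Gamma_{r_z},\qquad
\Gamma_1=\Bigl(k-\frac32\Bigr)^2+\frac1{4\tau},\quad
\Gamma_r=(k-r)_+^2\ \ (r\geq2).
\end{equation}

Fix an edge $e_0$ of length one. By minimality, it lies on an odd cycle $C$ of length exactly $g$. Label the unit edges of $C$ cyclically as $e_j$, with $-k\leq j\leq k$ taken modulo $g$. Deleting them leaves paths $W_j$ of length zero, where $e_j$ joins $W_j$ to $W_{j+1}$. Let
\[
J(z)=\{j:N(z)\text{ meets }W_j\cup W_{j+1}\}.
\]
Every $j$ belongs to $J(z)$ for at least $2\alpha n$ vertices $z$. If $j\in J(z)$, then the level of $z$ for $e_0$ satisfies $r_z\leq|j|+1$. By Lemma~\ref{lem:iso}, any two neighbors of $z$ on $C$ are at distance at most two along $C$. They all lie in three consecutive paths $W_j$, and so $J(z)$ is a cyclic interval of at most four indices.

Let $p(m)=m_+(m_++3)/4$, and define weights
\[
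w_j=p(k-1-|j|)\quad(j\ne0),\qquad
w_0=\Gamma_1-2w_1-w_2=\frac{k^2-7k+13}4+\frac1{4\tau}>0.
\]
We claim that $\sum_{j\in J(z)}w_j\leq\Gamma_{r_z}$. If $0\in J(z)$, then $r_z=1$ and the sum is at most $w_0+2w_1+w_2=\Gamma_1$. Otherwise the indices of positive weight in $J(z)$ have the same sign, because $w_j=0$ for $|j|\geq k-1$. If there are any, let $j$ be the one closest to zero and put $m=k-1-|j|$. The sum is at most
\[
p(m)+p(m-1)+p(m-2)+p(m-3),
\]
which is $1$ for $m=1$, $7/2$ for $m=2$, and $m^2-1$ for $m\geq3$. Since $m^2=\Gamma_{|j|+1}\leq\Gamma_{r_z}$, the claim follows.

Direct summation gives
\[
\sum_jw_j=\frac1{4\tau}+S,\qquad S=\frac{k^3}6+\frac{k^2}4-\frac{35k}{12}+\frac{17}4.
\]
Summing the claim over $z$ and using \eqref{eq:Gamma}, we obtain
\[
\frac1n\sum_z(P_z-\tau Q_z)\leq4-8\alpha-32\alpha\tau S.
\]
Since $\tau>\pi^2/(g^4\alpha^2)$, this is negative if $S\geq\alpha(1-2\alpha)g^4/(8\pi^2)$. As $\alpha\leq3/(4k)\leq1/4$,
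\[
\frac{\alpha(1-2\alpha)g^4}{8\pi^2}
\leq\frac{3(2k-3)(2k+1)^4}{64\pi^2k^2}
\leq\frac{2k^3+k^2-3k}{13}
=S-\frac{2k^3+27k^2-419k+663}{156}.
\]
The last numerator equals $63$ at $k=8$ and increases for $k\geq8$. This proves the lemma.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:sparse}, we may assume $\alpha>\alpha_g$. We may also assume that $G$ is not bipartite.

Suppose first that $G\to C_g$. The preimages $V_j$ of the vertices of $C_g$ are nonempty, so
\begin{equation}\label{eq:classes}
|V_{j-1}|+|V_{j+1}|\geq\alpha n\qquad\text{for every }j.
\end{equation}
Summing gives $\alpha\leq2/g$. Leaving one random edge of $C_g$ uncut gives probability $1/g\leq2/(g^2\alpha)$.

Now suppose that $G\not\to C_g$. By Lemma~\ref{lem:structure}(i), $\alpha\leq3/(4k)$, and hence $g\in\{7,9\}$. If $g=9$, then $G\to M_{16}$. Color the $16$-cycle alternately, and reverse the colors on a random arc of eight vertices. All diagonals are cut, and each cycle edge is uncut with probability $1/8<32/243\leq2/(81\alpha)$.

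If $g=7$, choose the least $i$ with $G\to F_i$. Then $i\geq3$. Put $N=5i-3$. The graph $F_i$ is circulant, and reduction modulo $N-5$ maps $F_i$ with the vertex $N-1$ deleted homomorphically to $F_{i-1}$. Indeed, for an edge $ab$ with $a<N-5\leq b\leq N-2$, the number $a-(b-N+5)$ is congruent to $1$ modulo $5$ and at least $-3$, so it is positive. The homomorphism $G\to F_i$ is therefore surjective. Summing the degrees of one vertex from each preimage gives $\alpha\leq i/N$.

We mix two random bipartitions of $F_i$. For the first, place the vertex $a$ on a circle at angle $2\pi(2i-1)a/N$ and cut along a random diameter. Since $5(2i-1)\equiv1\pmod N$, an edge of difference $5j+1$, where $0\leq j\leq i-1$, is uncut with probability $|i-1-2j|/N$. This equals $(i-1)/N$ on the cycle $0,1,\ldots,N-1$, and is at most $(i-3)/N$ on its chords. For the second, color this cycle alternately from a random starting vertex. Each cycle edge is then uncut with probability at most $1/N$.

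Use the second bipartition with probability $t=2/(N+1)$. Every edge is uncut with probability at most
\[
\frac{(1-t)(i-3)}N+t=\frac{(1-t)(i-1)+t}N
<\frac1N\Bigl(i-1-\frac{(i-2)(9-i)}{49i}\Bigr)
=\frac{2N}{49i}\leq\frac2{49\alpha},
\]
where the strict inequality uses $t>6/(49i)$.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:regular}.}
We may assume that $G$ has an edge. It has $\alpha n^2/2$ edges, so Theorem~\ref{thm:main} gives the bound by linearity of expectation. The probability estimates above are strict unless $G\to C_g$ and $\alpha=2/g$. In that case every inequality \eqref{eq:classes} is an equality. Thus consecutive classes are completely joined and $|V_j|=|V_{j+4}|$. As $g$ is odd, $G$ is a balanced blow-up of $C_g$.

Conversely, the blow-up with classes of size $t$ has $t^g$ cycles meeting every class once, and each edge lies on $t^{g-2}$ of them. Hence at least $t^2=n^2/g^2$ edges must be deleted.\hfill$\square$

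\section{Proof of the bound for arbitrary graphs}\label{sec:general}

Since $D_2$ is additive over components, we may assume that $G$ is connected and not bipartite. The test vectors \eqref{eq:U} handle the four smallest values of $g$.

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:general} holds for $7\leq g\leq13$.
\end{lemma}
\noindent\emph{Proof.}
Give every edge length one. For $g=7,9,11,13$, respectively, let $(h_2,\ldots,h_k)$ be
\[
(6.5,\,2),\qquad(10,\,6,\,2),\qquad(14,\,10,\,6,\,2),\qquad(19.5,\,14.7,\,10.2,\,6,\,2),
\]
and put $H=h_1=h_2$. Fix an edge $xy$. A proportion $M=(\deg x+\deg y)/n$ of the vertices have level one, and they satisfy $P_z=0$ and $Q_z=4H^2$. By \eqref{eq:PQ}, all other vertices satisfy $P_z\leq16+11Q_z/(4H^2)$. Let $q\in[0,1]$ be the mean of $Q_z/(4H^2)$ over these other vertices. Then
\[
R^2:=\frac{\sum_zP_z}{\sum_zQ_z}\leq\frac{(1-M)(16+11q)}{4H^2(M+(1-M)q)}\leq\frac1{H^2M^2}.
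\]
After clearing denominators, the last inequality is linear in $q$. At $q=0$ and $q=1$ it reads $4M(1-M)\leq1$ and $27M^2(1-M)\leq4$, both of which hold.

If $R\leq1$, the edge has angle at most $2/(HM)$ by Lemma~\ref{lem:angle}(i). If $R>1$, the first inequality forces $M<4/H^2$, and the same bound holds because $2/(HM)>H/2>\pi$. By Lemma~\ref{lem:round},
\[
D_2(G)\leq\frac{2n}{\pi H}\sum_{xy\in E(G)}\frac14\Bigl(\frac1{\deg x}+\frac1{\deg y}\Bigr)=\frac{n^2}{2\pi H}.
\]
The four values of $2\pi H$ exceed $40,62,87,122$.\hfill$\square$

\medskip
From now on, $g\geq15$ and $u=\pi/g<0.21$.

\paragraph{Step 1. Choosing the metric.}
For a probability distribution $\mu$ on the odd cycles of $G$, let $C$ have law $\mu$, and put
\[
\lambda_v=\frac ng\Pr(v\in C),\qquad \ell_v=\min(\lambda_v,2),\qquad \Lambda=\frac1n\sum_v\ell_v\lambda_v.
\]
Choose $\mu$ to minimize $\sum_v\int_0^{\lambda_v}\min(t,2)\,dt$. Differentiating toward any single cycle shows that every cycle in the support of $\mu$ minimizes the weight $\ell(C)=\sum_{v\in C}\ell_v$ among odd cycles. This minimum is $\E\,\ell(C)=g\Lambda$. Since $\sum_v\lambda_v\geq n$ and $\ell_v\lambda_v=2\lambda_v-1+(\ell_v-1)^2$,
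\begin{equation}\label{eq:Lambda}
n\Lambda\geq n+\sum_v(\ell_v-1)^2.
\end{equation}
Put $t_v=u\ell_v/(2\Lambda)\leq u$, and give the edge $xy$ length $t_x+t_y$. The cycles in the support of $\mu$ are then shortest odd cycles, of length $\pi$. Below, $C$ always denotes such a cycle.

\paragraph{Step 2. Counting neighbors on a cycle.}
For $x\in V$, let $X_x=|N(x)\cap V(C)|$ and $j_x=(X_x-2)_+$. If $X_x\geq2$, there is an arc $A$ of $C$ with an even number of edges, whose ends are neighbors of $x$, such that
\begin{equation}\label{eq:arc}
N(x)\cap V(C)\subseteq V(A),\qquad \sum_{v\text{ interior to }A}\ell_v\leq\ell_x.
\end{equation}
Indeed, the vertices of $C$ have positive weight, so $C$ has no chord. For $x\in C$ we take the two edges at $x$. For $x\notin C$, the neighbors of $x$ divide $C$ into arcs, one of which has an odd number of edges. That arc forms an odd cycle with $x$, so its complement $A$ satisfies \eqref{eq:arc} by the minimality of $\ell(C)$. We call the $j_x$ neighbors of $x$ interior to $A$ its \emph{inner neighbors}.

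\begin{lemma}\label{lem:count}
With $b_x=(\ell_x-1)_+^2$, we have
$\sum_x\bigl(1+\tfrac12b_x+\tfrac12\E j_x^2\bigr)\leq n\Lambda$.
\end{lemma}
\noindent\emph{Proof.}
The function $\chi(t)=(1-t)_+^2/t$ is convex and nonincreasing for $t>0$. Fix $C$. For $y\in C$, let $B(y)$ be the mean of $\chi(\ell_v)$ over $y$ and its two neighbors on $C$.

Suppose $j=j_x\geq1$. Since $G$ is triangle-free, the inner neighbors of $x$ and their neighbors on $C$ include $2j+1$ distinct interior vertices of $A$. By \eqref{eq:arc} and Jensen's inequality,
\[
\frac{\ell_x}2\sum_{y\text{ inner}}B(y)\geq\frac{(2j+1-\ell_x)^2}6
\geq\frac{(2j-\sqrt{b_x})^2}6\geq\frac{j^2}2-\frac{b_x}2.
\]
The last step is $(j-2\sqrt{b_x})^2\geq0$.

An inner neighbor $y$ of $x$ has $\ell_y<\ell_x$. On the other hand, \eqref{eq:arc} applied to $y$ shows that the set $\{x\in N(y):\ell_x>\ell_y\}$ meets every cycle in the support of $\mu$ at most twice. The sum of $\lambda_x$ over this set, and hence the sum of $\ell_x$, is at most $2n/g$. Summing the displayed inequality over $x$ therefore gives
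\[
\frac12\sum_xj_x^2\leq\frac12\sum_xb_x+\frac ng\sum_{v\in C}\chi(\ell_v).
\]
The last term has expectation $\sum_v(1-\ell_v)_+^2$. The lemma follows from \eqref{eq:Lambda}.\hfill$\square$

\paragraph{Step 3. Constructing the test vectors.}
Parametrize $\widetilde C$ by arc length $\varphi\in\R/2\pi\mathbb Z$, so that $\bar\varphi=\varphi+\pi$. For $v\in V(\widetilde G)$, define
\[
\Phi_C(v)=-\frac14\int_0^{2\pi}\dist(v,\varphi)\,e^{\mathrm i\varphi}\,d\varphi\in\mathbb C=\R^2.
\]
This map is odd. It is $1$-Lipschitz, because $\int_0^{2\pi}|\cos(\varphi-\varphi_0)|\,d\varphi=4$ for every direction $\varphi_0$. Its modulus at a lift of $x\in V$ depends neither on the lift nor on the origin of the parametrization.

\begin{lemma}\label{lem:amplitude}
Let $\kappa_x=1-u\ell_x/2-u^2$. Then $|\Phi_C(x)|^2\geq\kappa_x^2\min(X_x,2)/2$.
\end{lemma}
\noindent\emph{Proof.}
Fix a lift of $x$, and write $D(\varphi)=\dist(x,\varphi)$. Lemma~\ref{lem:iso} gives $D(\varphi+\pi)\geq\pi-D(\varphi)$, and so
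\[
\operatorname{Re}\Phi_C(x)\geq\frac12\int_{-\pi/2}^{\pi/2}\Bigl(\frac\pi2-D(\varphi)\Bigr)\cos\varphi\,d\varphi
=1-\frac12\int_{-\pi/2}^{\pi/2}\bigl(D(\varphi)-|\varphi|\bigr)\cos\varphi\,d\varphi.
\]
If $X_x=1$, put the origin at the neighbor of $x$. Then $D(\varphi)\leq|\varphi|+t_x+u$, and $|\Phi_C(x)|\geq1-u\ell_x/2-u\geq\kappa_x/\sqrt2$, since $u<0.21$.

If $X_x\geq2$, the even arc $A$ lifts to an arc joining two neighbors $c,c'$ of the chosen lift of $x$. By \eqref{eq:arc}, its length is $t_c+t_{c'}+2a$ with $0\leq a\leq t_x$. Place $c$ at $-t_c-a$ and $c'$ at $t_{c'}+a$. For $0\leq\varphi\leq\pi/2$, the route through $c'$ gives
\[
D(\varphi)-\varphi\leq t_x-a+2(t_{c'}+a-\varphi)_+.
\]
Hence the integral of $(D(\varphi)-\varphi)\cos\varphi$ over $[0,\pi/2]$ is at most $t_x-a+(u+a)^2\leq t_x+u^2$. The negative half is symmetric, so $|\Phi_C(x)|\geq\kappa_x$.\hfill$\square$

\medskip
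Let $U(v)=(\sqrt{\mu(C)}\,\Phi_C(v))_C$ and $r_x=\|U(x)\|$. This map is also odd and $1$-Lipschitz. It is nowhere zero. Indeed, if $r_x=0$, then Lemma~\ref{lem:amplitude} shows that all neighbors of $x$ have weight zero, and then so does $x$. All edges at $x$ have length zero, so $r_y=0$ for $y\in N(x)$. By connectedness all weights would vanish, contrary to \eqref{eq:Lambda}.

By Lemma~\ref{lem:angle}(ii), the edge $xy$ has angle at most $f(t_y/r_x)+f(t_x/r_y)$. Also $\Pr(y\in C)\geq g\ell_y/n=2g^2\Lambda t_y/(\pi n)$. Lemma~\ref{lem:round} now yields
\begin{equation}\label{eq:charge}
D_2(G)\leq\frac1\pi\sum_x\sum_{y\in N(x)}f(t_y/r_x)\leq\frac n{g^2\Lambda}\sum_xR_x,
\qquad R_x=\E\sum_{y\in N(x)\cap V(C)}\frac{f(t_y/r_x)}{2t_y}.
\end{equation}

\paragraph{Step 4. Estimating $R_x$.}
Put $\rho=g^2/(g-2)^2$.

\begin{lemma}\label{lem:R}
Every vertex $x$ satisfies $R_x\leq\rho\bigl(1+\tfrac12b_x+\tfrac12\E j_x^2\bigr)$.
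\end{lemma}
\noindent\emph{Proof.}
We omit the subscript $x$, and put
\[
s=\sqrt{\E\min(X,2)/2},\qquad \nu=\frac1{\kappa\rho},\qquad \zeta=\frac u\kappa.
\]
If $s=0$, then $R=0$, so assume $0<s\leq1$. Since $1/\rho=(1-2u/\pi)^2\leq1-1.18u$ and $\kappa\geq1-1.21u$, we have $\nu<1.01$ and $\zeta<0.29$.

Write $f(t)=t(1+\epsilon(t))$. Lemma~\ref{lem:amplitude} gives $r\geq\kappa s$, and $\E X=2s^2+\E j$. Therefore
\[
\frac R\rho\leq\nu s+\frac{\nu\,\E j}{2s}+T,\qquad
T=\frac\nu{2s}\,\E\sum_{y\in N(x)\cap V(C)}\epsilon\Bigl(\frac{t_y}{\kappa s}\Bigr).
\]
As $\Pr(j\geq1)\leq s^2$,
\[
\frac{\nu\,\E j}{2s}-\frac{\E j^2}2=\frac{\E[js(\nu-js)]}{2s^2}
\leq\min\Bigl(\frac{\nu^2}8,\frac{\nu(\nu-s)_+}2\Bigr)=:T'.
\]
It remains to show that
\begin{equation}\label{eq:goal}
\nu s+T+T'\leq1+\tfrac12(\ell-1)_+^2.
\end{equation}

Suppose first that $s>\zeta$. On $[0,1)$, the function $\epsilon$ is an even power series with nonnegative coefficients and no constant term, so it is superadditive. By \eqref{eq:arc}, the inner neighbors together contribute at most $\epsilon(\zeta/s)$ to the sum in $T$. So does each of the at most two other neighbors. Thus the left side of \eqref{eq:goal} is at most
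\[
\nu s+\tfrac32\nu s\,\epsilon(\zeta/s)+\tfrac12\nu(\nu-s)_+.
\]
This is convex in $s$, so it suffices to check the ends of $(\zeta,1]$. As $s\downarrow\zeta$, it tends to at most $\nu^2/2+1.36\nu\zeta<1$. At $s=1$, using $\epsilon(\zeta)\leq\zeta^2/5$, it is at most
\[
\nu(1+0.3\zeta^2)+\tfrac12\nu(\nu-1)_+<1.05,
\]
which suffices for $\ell\geq3/2$. For $\ell\leq3/2$, we have $\kappa\geq1-0.96u$ and $0.3\zeta^2\leq0.1u$. Hence
\[
\nu\leq\nu(1+0.3\zeta^2)\leq\frac{(1-1.18u)(1+0.1u)}{1-0.96u}<1,
\]
and \eqref{eq:goal} follows again.

Suppose now that $s\leq\zeta$. We have $\epsilon(t)\leq(\pi-1)t$ for all $t>0$. By \eqref{eq:arc}, the sum of $t_y$ over the neighbors of $x$ on $C$ is at most $\min(X,2)\,u(1+\ell/4)$. Thus $T\leq(\pi-1)\nu\zeta(1+\ell/4)$. Moreover $T'<0.128$, and $\nu s\leq\nu\zeta=u/(\rho\kappa^2)\leq0.158/\kappa^2$. The left side of \eqref{eq:goal} is consequently at most
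\[
\Theta(\ell)=0.128+\frac{0.158\,\bigl(\pi+(\pi-1)\ell/4\bigr)}{(0.9559-0.105\,\ell)^2}.
\]
This function is increasing and convex on $[0,2]$, with
\[
\Theta(1)<0.931,\qquad\Theta(3/2)<1.106,\qquad\Theta(2)<1.325.
\]
The first value settles $\ell\leq1$. For $\ell=1+a$, convexity bounds $\Theta(\ell)$ by $0.931+0.35a$ if $0\leq a\leq1/2$, and by $1.106+0.44(a-1/2)$ if $1/2\leq a\leq1$. On these intervals, both bounds are less than $1+a^2/2$. This proves \eqref{eq:goal}.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:general}.}
Lemma~\ref{lem:small} covers $g\leq13$. For $g\geq15$, inequality \eqref{eq:charge} and Lemmas~\ref{lem:count} and~\ref{lem:R} give
\[
D_2(G)\leq\frac n{g^2\Lambda}\cdot\rho\,n\Lambda=\frac{n^2}{(g-2)^2}.
\]
This completes the proof.\hfill$\square$

\end{document}
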